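\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\inn}{int}
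\newcommand{\spn}[2]{\langle #1\rangle_{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Weak Adequacy and Composition Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An absolutely irreducible module $V$ in characteristic $p$ is weakly adequate
if the semisimple elements of the group span $\End(V)$. Guralnick proved that
this holds for $p$-solvable groups when $p\nmid\dim V$. We extend his theorem
to groups that also have composition factors $\PSL_2(p)$, or composition
factors of Lie type in characteristic $p$ with Coxeter number less than $p$,
provided that the field automorphisms induced on the latter fix more than the
prime field. There is no bound on $\dim V$, and the module may be imprimitive.
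We also give a lower bound for the dimension of the span which is valid for
all finite groups and is sharp for $p$-solvable groups in every dimension.
Finally, we answer in the negative a question of Guralnick on $p$-solvable
groups in dimension divisible by $p$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a field $k$ of characteristic $p$. Let $V$ be an
absolutely irreducible $kG$-module of finite dimension, and write $\cM(G,V)$
for the subspace of $\End(V)$ spanned by the elements of $G$ that act
semisimply. For finite $G$ this is the span of the $p'$-elements. In his work
on automorphy lifting, Thorne \cite{T} introduced the class of
{\it adequate} pairs $(G,V)$. In the formulation of \cite{G1}, they are
defined by four conditions:
\begin{enumerate}
\item $H^1(G,k)=0$;
\item $p\nmid\dim V$;
\item $H^1(G,V\otimes V^*)=0$;
\item $\cM(G,V)=\End(V)$.
\end{enumerate}
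A pair satisfying (4) is {\it weakly adequate}. Taylor asked whether (4) is a
consequence of the other three conditions. Our starting point is
\cite[Theorem 1.2]{G1}:

\begin{theorem}[Guralnick]\label{old}
If $G$ is a finite $p$-solvable group and $p\nmid\dim V$, then $(G,V)$ is
weakly adequate.
\end{theorem}

Some restriction on the composition factors is necessary. Guralnick
\cite{G1}, using joint work with Goldstein \cite{GG}, found monomial
counterexamples to Taylor's question whose only nonabelian composition factor
is a group $\PSL_2(q)$ with $p\nmid q$.

The later positive results either bound a dimension in terms of $p$ or concern
the groups of Lie type themselves. Guralnick, Herzig and Tiep
\cite[Theorem 1.2]{GHT1}, improving on \cite{GHTT}, proved weak adequacy when
the irreducible $O^{p'}(G)$-submodules of $V$ have dimension less than $p$.
In \cite{GHT2} they treated modules of dimension $p$ and the modules for
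$\SL_2(p^a)$. Modules for a group of Lie type in characteristic $p$ over a
field that is large compared with the highest weight are handled in
\cite[Theorems 1.2 and 1.8]{G2} and in \cite{GHT2}.

Here we allow factors of Lie type in characteristic $p$ to occur anywhere in a
chief series of $G$, together with $p$-groups and $p'$-groups. Let $S$ be a
simple group of Lie type in characteristic $p$ whose ambient algebraic group
has Coxeter number less than $p$. It is defined over some field $\FF_{p^a}$
(with the usual convention for twisted groups, as in $\SU_n(p^a)$). Taking the
field part of an automorphism gives a homomorphism
$\Aut(S)\to\mathrm{Gal}(\FF_{p^a}/\FF_p)$; see Section \ref{sec:proofs}. If
$S$ is a simple direct factor of a chief factor of $G$, let $\Aut_G(S)$ be the
group of automorphisms of $S$ induced by its normalizer, and let $\FF_G(S)$ be
the subfield of $\FF_{p^a}$ fixed by the image of $\Aut_G(S)$.

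We call a chief factor of a finite group $G$ {\it admissible} if it is
\begin{enumerate}[(a)]
\item a $p$-group or a $p'$-group; or
\item a power of $\PSL_2(p)$, with $p\ge5$; or
\item a power of a simple group $S$ of Lie type in characteristic $p$, with
Coxeter number less than $p$ and $\FF_G(S)\ne\FF_p$.
\end{enumerate}
We call $G$ admissible if all of its chief factors are. The $p$-solvable
groups are those for which only (a) occurs. Our main result is:

\begin{theorem}\label{main}
Let $G$ be an admissible finite group and $V$ an absolutely irreducible
$kG$-module. If $p\nmid\dim V$, then $(G,V)$ is weakly adequate.
\end{theorem}

\begin{cor}\label{taylor}
Taylor's question has a positive answer for admissible groups: for these,
conditions {\rm (1), (2)} and {\rm (3)} imply adequacy.
\end{cor}

Theorem \ref{old} was proved by showing that a $p$-complement acts
irreducibly. Admissible groups usually have no $p$-complement, and we descend
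a chief series instead. At a factor of Lie type, Clifford theory leads to a
spanning problem for the semisimple elements in an arbitrary coset of a
parabolic subgroup, twisted by an automorphism. This problem is solved in
Proposition \ref{coset}. The same argument extends
\cite[Theorem 1.5(2)]{G1}, in which the component group is $p$-solvable.

\begin{theorem}\label{infinite}
Suppose that $k$ is algebraically closed. Let $\Gamma\le\GL(V)$ be
irreducible, with Zariski closure $G$. If $G/G^0$ is admissible and
$p\nmid\dim V$, then $(\Gamma,V)$ is weakly adequate.
\end{theorem}

Next we drop both hypotheses of Theorem \ref{old} and estimate what is lost.
For a nonabelian simple group $S$, let $\theta(S)>0$ be the least proportion
of $p'$-elements in a coset of $S$ in $\Aut(S)$ whose order in $\Out(S)$ is
prime to $p$. Let $\theta(G)$ be the product of the numbers $\theta(S)^m$ over
the inadmissible factors $S^m$ in a chief series of $G$. Write $n_p$ for the
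$p$-part of $n$.

\begin{theorem}\label{bound}
Let $G$ be any finite group and $V$ an absolutely irreducible $kG$-module of
dimension $n$. Then
\[
\dim\cM(G,V)\ \ge\ \theta(G)\,n^2/n_p .
\]
In particular $\dim\cM(G,V)\ge n^2/n_p$ if $G$ is admissible. If $k$ is
algebraically closed, this last bound is attained by a solvable group for
every $n$.
\end{theorem}

The remaining two results concern $p$-solvable groups in dimension divisible
by $p$, and in both of them $k$ is algebraically closed. The first finds the
exact range of dimensions for Theorem \ref{old} once condition (1) is imposed.

\begin{theorem}\label{degrees}
The following are equivalent for a positive integer $n$.
\begin{enumerate}[\rm (i)]
\item Every finite irreducible $p$-solvable subgroup $G$ of $\GL_n(k)$ with
$H^1(G,k)=0$ is weakly adequate.
\item Either $p\nmid n$, or $n=p$, or $(p,n)=(2,4)$.
\end{enumerate}
\end{theorem}

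If a weakly adequate module is induced from $K$, then each coset of $K$
contains a $p'$-element \cite[Lemma 5.1]{G1}. Guralnick
\cite[Question 5.6]{G1} asked whether the converse holds when $G$ is
$p$-solvable and $K$ is the stabilizer of a homogeneous component for
$O_{p'}(G)$. It does not, even if the condition is imposed on all inducing
subgroups.

\begin{theorem}\label{counter}
For every $p$ there is a finite solvable group $G$ with $H^1(G,k)=0$, and a
faithful irreducible $kG$-module $V$, such that:
\begin{enumerate}[\rm (i)]
\item whenever $V$ is induced from a subgroup $K$, each coset of $K$ contains
a $p'$-element; and
\item $(G,V)$ is not weakly adequate.
\end{enumerate}
\end{theorem}

We have not been able to remove the two restrictions in (c), and we do not
know whether they are needed. The remark after Proposition \ref{whole} shows
where our method stops over the prime field.

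\begin{question}
Let $p\ge5$. Does Theorem \ref{main} hold if arbitrary composition factors of
Lie type in characteristic $p$ are allowed?
\end{question}

Section \ref{sec:normal} contains the Clifford theory. Sections \ref{sec:lie}
and \ref{sec:parabolic} deal with groups of Lie type. Theorems \ref{main},
\ref{infinite} and \ref{bound} are proved in Section \ref{sec:proofs}, without
the classification of finite simple groups, and Theorems \ref{degrees} and
\ref{counter} in Section \ref{sec:induced}.

Extending scalars does not change $\dim\cM(G,V)$ for finite $G$, so from now
on $k$ is algebraically closed. If $Y$ is a subset of a group acting on $W$,
then $\spn{Y}{W}$ denotes the span in $\End(W)$ of the operators $y_W$,
$y\in Y$. If $x$ is an automorphism of a group and $y$ is an element of it,
then $xy$ denotes the automorphism $x\circ\inn(y)$, where
$\inn(y)(h)=yhy^{-1}$.

\section{Normal Subgroups}\label{sec:normal}

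In this section $G$ is any group, $V$ is an irreducible $kG$-module of finite
dimension, and $B\le A$ are normal subgroups of finite index. For a normal
subgroup $N$ of finite index, set
\[
R_N=\spn{N}{V},\qquad
\cM_N=\spn{\{g\in G: gN\text{ has order prime to }p\}}{V}.
\]
Then $R_N$ is a semisimple algebra and $\cM_N$ is an $R_N$-bimodule. We have
$\cM_B\subseteq\cM_A$ and $\cM_G=\End(V)$, and $\cM_1=\cM(G,V)$ if $G$ is
finite. Let $d(N)$ be the common dimension of the simple $N$-submodules of
$V$. Then $d(B)$ divides $d(A)$, which divides $\dim V$.

We use two standard facts from Clifford theory \cite[\S11]{CR}. Let $U$ be a
simple $kB$-module of finite dimension, with inertia group $I$ in $A$. First,
the simple $A$-modules lying over $U$ correspond, by induction, to the simple
$I$-modules lying over $U$; the inverse map takes the $U$-homogeneous
component. Second, if $B\le J\le I$ and $H^2(J/B,k^\times)=0$, then $U$
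extends to a $J$-module $\hat U$. Every $J$-module that is $U$-homogeneous
for $B$ is then of the form $\hat U\otimes W$ with $W$ a module for $J/B$, and
its submodules are the $\hat U\otimes W'$ with $W'$ a submodule of $W$.

\begin{lemma}\label{steps}\leavevmode
\begin{enumerate}[\rm (i)]
\item If $A/B$ is a $p'$-group, then $\cM_B=\cM_A$.
\item If $A/B$ is a $p$-group, then $m=d(A)/d(B)$ is a power of $p$ and
$\dim\cM_B\ge m^{-1}\dim\cM_A$.
\item Suppose that in every coset of $A/B$ in $G/B$ whose order in $G/A$ is
prime to $p$, the proportion of $p'$-elements is at least $\theta$. Then
$\dim\cM_B\ge\theta\dim\cM_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is clear. For (ii), let $U$ be a simple $B$-submodule of $V$, with
inertia group $I$ in $A$. Since $I/B$ is a $p$-group,
$H^2(I/B,k^\times)=0$ and the only simple module for $I/B$ is trivial. Hence
there is a unique simple $A$-module over $U$. It has dimension $[A:I]\dim U$
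and contains $U$ once. Thus $m=[A:I]$, and by adjunction this module is
$R_A\otimes_{R_B}U$. As $\cM_B$ is a direct sum of such modules $U$, the space
$R_A\otimes_{R_B}\cM_B$ has dimension $m\dim\cM_B$. It maps onto $\cM_A$,
because every $p'$-element of $G/A$ lifts to a $p'$-element of $G/B$.

For (iii), choose $g_1,\dots,g_r\in G$, each of $p'$-order modulo $A$, whose
images form a basis of $\cM_A$. For each $a\in A$ the images of the $ag_i$
are again a basis. By averaging over $A/B$, there is an $a$ for which at least
$\theta r$ of the $ag_i$ have $p'$-order modulo $B$.
\end{proof}

Parts (i) and (ii) already give another proof of Theorem \ref{old}. For the
factors of Lie type we use the following criterion.

\begin{lemma}\label{clifford}
Assume that $p\nmid\dim V$, and let $\pi:H\to A/B$ be a surjection of finite
groups. Suppose that for each subgroup $I$ of $p'$-index in $H$, the group
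$K=O^{p'}(I)$ has the following properties.
\begin{enumerate}[\rm (i)]
\item $H^2(K,k^\times)=0$.
\item Let $W$ be a semisimple $kK$-module whose simple summands have dimension
prime to $p$, and let $g\in G$ have $p'$-order modulo $A$. Let $Y$ be the set
of $y\in K$ for which $(gB)\pi(y)$ has $p'$-order. Then
$\spn{Y}{W}=\spn{K}{W}$.
\end{enumerate}
Then $\cM_B=\cM_A$.
\end{lemma}

\begin{proof}
Let $\hat A=\{(a,y)\in A\times H: aB=\pi(y)\}$, acting on $V$ through $A$. It
contains $B$ as a normal subgroup with quotient $H$. Let $U$ be a simple
$B$-submodule of $V$, let $V_U$ be its homogeneous component, and let
$e_U\in R_B$ be the central idempotent with image $V_U$. Let $\hat I$ be the
inertia group of $U$ in $\hat A$.

The $\hat A$-module $V$ is semisimple, and its simple summands have the
$p'$-dimension $d(A)$. So $I=\hat I/B$ has $p'$-index in $H$, and $V_U$ is a
direct sum of simple $\hat I$-modules of $p'$-dimension. The latter statement
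remains true on restriction to the normal subgroup $\hat K$ of $\hat I$ given
by $\hat K/B=K=O^{p'}(I)$. By (i) we can write $V_U=\hat U\otimes W$ as a
$\hat K$-module, and $W$ is then as in (ii).

Take $g$ and $Y$ as in (ii), and let $\hat Y$ be the preimage of $Y$ in
$\hat K$. On $V_U$, the coset of $B$ above $y\in Y$ spans
$\End(U)\otimes y_W$. By (ii), some $z\in\spn{\hat Y}{V}$ therefore acts as
the identity on $V_U$. Now $g_Vz\in\cM_B$ by the definition of $Y$, and so
$g_Ve_U=g_Vze_U\in\cM_B$. Summing over the homogeneous components gives
$g_V\in\cM_B$.
\end{proof}

We also record how to pass from a direct power to a single factor.

\begin{lemma}\label{cycles}
Let $x$ be an automorphism of a finite group $S_1\times\dots\times S_m$ that
permutes the factors in cycles of length prime to $p$. Choose one index $i$
in each cycle, and let $\ell_i$ be the length of that cycle. Let
$y=(y_1,\dots,y_m)$, and fix all coordinates but the chosen ones. Then there
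are $x_i\in\Aut(S_i)$ such that $xy$ has $p'$-order if and only if $x_iy_i$
has $p'$-order for each chosen $i$. Moreover $x_i$ differs from
$x^{\ell_i}|_{S_i}$ by an inner automorphism.
\end{lemma}

\begin{proof}
The restriction of $(xy)^{\ell_i}$ to $S_i$ has the form $x_iy_i$, where
$x_i$ is built from $x$ and the fixed coordinates in the cycle of $i$. The
restrictions of $(xy)^{\ell_i}$ to the other factors in that cycle are
conjugate to this one under powers of $xy$.
\end{proof}

\section{Groups of Lie Type}\label{sec:lie}

In this section and the next we take $k=\overline{\FF}_p$. The conclusions
about modules for finite groups then hold over any algebraically closed field
of characteristic $p$. Let $\bH$ be a simply connected semisimple group whose
simple factors have Coxeter number less than $p$. Let $F$ be the Frobenius
map of an $\FF_q$-structure on $\bH$, which may permute the simple factors,
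and put $H=\bH^F$. We assume that one of the following holds:
\begin{enumerate}[(I)]
\item $q\ge p^2$;
\item $q=p\ge5$ and $\bH=\SL_2^m$ with its split structure.
\end{enumerate}

Fix an $F$-stable maximal torus $\bT$ in an $F$-stable Borel subgroup $\bB$.
Let $\rho$ be half the sum of the positive roots and put $\omega=(q-1)\rho$.
The {\it labels} of a weight $\lambda$ are the integers
$\langle\lambda,\alpha^\vee\rangle$ for simple $\alpha$, and its {\it height}
is $\hgt\lambda=\sum_{\alpha>0}\langle\lambda,\alpha^\vee\rangle$. By
Steinberg's theorems, the rational simple modules $L(\lambda)$ with all labels
at most $q-1$ restrict to a full set of pairwise nonisomorphic simple
$kH$-modules. The Steinberg module $L(\omega)$ is self-dual, equals the Weyl
module of highest weight $\omega$, and is projective for $H$. See
\cite{H,J}. We call a semisimple $kH$-module {\it small} if the highest
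weights of its simple summands have all labels at most $q-3$ in case (I), or
at most $p-2$ in case (II).

A {\it coefficient} of a module $E$ is a function $y\mapsto\xi(y_E)$, where
$\xi$ is a linear form on $\End(E)$. Thus $\spn{Y}{E}=\spn{H}{E}$ exactly
when every coefficient that vanishes on $Y\subseteq H$ vanishes on $H$.

For a regular function $f$ on $\bH$ and a weight $\nu$, expand the function
$t\mapsto f(atb)$ in characters of $\bT$, and let $f^{[\nu]}(a,b)$ be the
scalar multiplying $\nu$. This defines a regular function $f^{[\nu]}$ on
$\bH\times\bH$, and
\[
(fg)^{[\nu]}=\sum_\mu f^{[\mu]}g^{[\nu-\mu]}.
\]
If $f$ is a coefficient of a rational module without the weight $\nu$, then
$f^{[\nu]}=0$. If $f$ is a nonzero coefficient of $L(\lambda)$, then
$f^{[\lambda]}\ne0$. Indeed, $f^{[\lambda]}(a,b)=\xi(aeb)$, where $e$ is the
projection onto the highest weight space, and the operators $aeb$ span
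$\End(L(\lambda))$.

The first lemma is an analogue of the combinatorial Nullstellensatz \cite{A}.

\begin{lemma}\label{test}
Let $f$ be a coefficient of a finite dimensional rational module $E$ whose
weights all have height at most $\hgt\omega$. If $f^{[\omega]}\ne0$, then $f$
does not vanish identically on $H$.
\end{lemma}

\begin{proof}
Let $r=\dim E_\omega$. Every nonzero vector of weight $\omega$ is a maximal
vector, so it generates a quotient of the Weyl module $L(\omega)$. Hence
$E_\omega$ generates a submodule $E_1\cong L(\omega)^r$. The longest element
of the Weyl group changes the sign of heights and sends $\omega$ to $-\omega$,
so the same argument gives a submodule $L(\omega)^r$ of $E^*$. Its annihilator
$E_2\subseteq E$ does not have the weight $-\omega$, and so does not have the
weight $\omega$. Thus $E_1\cap E_2=0$, and $E=E_1\oplus E_2$ by dimension.

We claim that if $L(\omega)$ is an $H$-composition factor of $L(\gamma)$,
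then $\gamma=\omega$ or $\hgt\gamma>\hgt\omega$. This is clear when the labels
of $\gamma$ are less than $q$. Otherwise write $\gamma=\gamma_0+q\gamma_1$
with $\gamma_0,\gamma_1$ dominant, the labels of $\gamma_0$ less than $q$,
and $\gamma_1\ne0$. By the tensor product theorem, $L(\gamma)$ is isomorphic
over $H$ to $L(\gamma_0)\otimes L(\gamma_1')$, where $\gamma_1'$ is the image
of $\gamma_1$ under a diagram automorphism. All weights of this rational
module have height less than $\hgt\gamma$, and the claim follows by induction
on the height.

So $L(\omega)$ is not an $H$-composition factor of $E_2$. Since $L(\omega)$
is simple and projective for $H$, its block idempotent in $kH$ acts as $1$ on
$E_1$ and as $0$ on $E_2$. Write $f=f_1+f_2$ with $f_i$ a coefficient of
$E_i$. If $f$ vanished on $H$, then so would $f_1$, as we see by extending $f$
linearly to $kH$ and multiplying by this idempotent. Then $f_1=0$, because
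$H$ spans $\End(L(\omega))$. But $f_1^{[\omega]}=f^{[\omega]}\ne0$.
\end{proof}

The group $\Aut(\bH)$ of algebraic automorphisms is a linear algebraic group.
Its identity component consists of the inner automorphisms, and its component
group $\Out(\bH)$ is the group of diagram automorphisms. Its semisimple
elements are those of $p'$-order. We call $x\in\Aut(\bH)$ {\it tame} if its
image in $\Out(\bH)$ has $p'$-order. The function in the next lemma is the
classical discriminant, taken on the component containing $x$. The point is
that its top weight is $2\rho$ on every tame component.

\begin{lemma}\label{disc}
Let $x\in\Aut(\bH)$ be tame, and let $\Lambda$ be the exterior algebra of
$\Lie(\bH)$. There is a coefficient $\Delta$ of $\Lambda$ such that
$\Delta^{[2\rho]}\ne0$, and such that $xy$ is semisimple whenever
$\Delta(y)\ne0$.
\end{lemma}

\begin{proof}
Write $x=\tau h$, where $h\in\bH$ and $\tau$ is a graph automorphism
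stabilizing $\bB$ and $\bT$. Let $s$ be the number of orbits of $\tau$ on the
simple roots. Define $\Delta(y)$ to be the coefficient of $z^s$ in the
polynomial
\[
\det\bigl(z+1-d(xy)\mid\Lie(\bH)\bigr).
\]
This is a linear combination of the traces of $dx\circ\mathrm{Ad}(y)$ on the
exterior powers, so $\Delta$ is a coefficient of $\Lambda$.

Take $y=h^{-1}t$ with $t\in\bT$, so that $xy=\tau t$. This automorphism
permutes the basis of $\Lie(\bT)$ given by the simple coroots, in $s$ cycles
of $p'$-length. So $\Lie(\bT)$ contributes a factor $z^sc(z)$ to the
determinant, with $c(0)\ne0$. An orbit $O$ of $\tau$ on the roots contributes
$(z+1)^{|O|}-\epsilon_O\prod_{\alpha\in O}\alpha(t)$, for a constant
$\epsilon_O\neq0$. Hence
\[
\Delta(h^{-1}t)=c(0)\prod_O\Bigl(1-\epsilon_O\prod_{\alpha\in O}\alpha(t)\Bigr).
\]
The only set of roots with sum $2\rho$ is the set of all positive roots.
Therefore $\Delta^{[2\rho]}(h^{-1},1)\ne0$.

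Now suppose that $\Delta(y)\ne0$, and let $\sigma$ be the semisimple part of
$xy$. Since $x$ is tame, $\sigma$ lies in the same component as $\tau$, and
the unipotent part of $xy$ is $\inn(v)$ for a unique unipotent $v\in\bH$. By
uniqueness, $v$ lies in the group $\bC$ of fixed points of $\sigma$. By
\cite[7.5, 8.2]{St}, $\sigma$ stabilizes a Borel subgroup and a maximal torus
in it, and $\bC$ is connected. As $\sigma$ has $s$ orbits on the corresponding
simple coroots, $\bC$ contains a torus of dimension $s$. On the other hand,
the eigenvalue $1$ of $d\sigma$ has multiplicity at most $s$, so
$\dim\bC\le s$. Hence $\bC$ is a torus and $v=1$.
\end{proof}

Case (II) needs a separate argument, which uses the central elements.

\begin{lemma}\label{sl2}
Let $p\ge5$. A coefficient of $\bigoplus_{j=0}^{p-2}L(j)$ that vanishes on the
$p'$-elements of $\SL_2(p)$ is zero.
\end{lemma}

\begin{proof}
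Suppose not. The space of such coefficients is stable under conjugation by
$\SL_2(p)$, so it contains some $f\ne0$ fixed by the $p$-element
$u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Write
$f(y)=\sum_j\mathrm{tr}(X_j\,y_{L(j)})$. The $X_j$ are unique, so they commute
with $u$. On $L(j)$ we have $u=\exp(e)$, where the root vector $e$ of the Lie
algebra acts with a single Jordan block. Thus $X_j$ is a polynomial in $e$.
Collecting powers of $e$, we get $f=\sum_{i=0}^{p-2}f_i$, with $f_i$ a linear
combination of the functions $\mathrm{tr}(e^i\,y_{L(j)})$.

Each $f_i$ is a polynomial of degree at most $p-2$ in the entries of $y$. It
is invariant under conjugation by all upper unitriangular matrices over $k$.
Under conjugation by diagonal matrices it transforms like $c^i$, where $c$ is
the lower left entry. An element with trace $t$ and $c\ne0$ is conjugate under
an upper unitriangular matrix to
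\[
y(t,c)=\begin{pmatrix}t&-c^{-1}\\ c&0\end{pmatrix}.
\]
It follows that $f_i=c^i\phi_i(t)$, for a polynomial $\phi_i$ of degree at
most $p-2-i$. By density this identity holds on all of $\SL_2(k)$.

For $t\in\FF_p\setminus\{\pm2\}$ and $c\in\FF_p^\times$, the element $y(t,c)$
has $p'$-order. Letting $c$ vary, we find that $\phi_i(t)=0$ for all $i$. So
$\phi_i$ has $p-2$ roots, and $\phi_i=0$ for $i\ge1$. Finally $f(\pm1)=0$
gives $\phi_0(\pm2)=0$. Hence $\phi_0=0$, a contradiction.
\end{proof}

\begin{prop}\label{whole}
Let $x\in\Aut(\bH)$ be tame and commute with $F$, and let $W$ be a small
$kH$-module. If $Y=\{y\in H: xy\text{ is semisimple}\}$, then
$\spn{Y}{W}=\spn{H}{W}$.
\end{prop}

\begin{proof}
Let $f$ be a coefficient of $W$ that vanishes on $Y$. We must show that $f=0$.

Consider case (I), and suppose that $f\ne0$. Write $f=\sum f_\nu$, where the
$\nu$ are distinct dominant weights with labels at most $q-3$ and $f_\nu$ is a
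nonzero coefficient of the rational module $L(\nu)$. Let $\lambda$ be one of
these weights of greatest height. It is not a weight of any of the other
$L(\nu)$, so $f^{[\lambda]}=f_\lambda^{[\lambda]}\ne0$. The weight
$\mu=\omega-2\rho-\lambda$ is dominant. Let $g$ be a nonzero coefficient of
$L(\mu)$, and take $\Delta$ from Lemma \ref{disc}. Then $f\Delta g$ is a
coefficient of
\[
\Bigl(\bigoplus_\nu L(\nu)\Bigr)\otimes\Lambda\otimes L(\mu),
\]
and all weights of this module have height at most $\hgt\omega$. Since $2\rho$
and $\mu$ are the unique weights of greatest height in $\Lambda$ and $L(\mu)$,
\[
(f\Delta g)^{[\omega]}=f^{[\lambda]}\,\Delta^{[2\rho]}\,g^{[\mu]}.
\]
This is nonzero because $\bH\times\bH$ is irreducible. By Lemma \ref{test}
there is $y\in H$ with $f(y)\Delta(y)\ne0$. Then $y\in Y$, a contradiction.

In case (II), $x$ lies in the wreath product of $\PGL_2(p)$ with the symmetric
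group of degree $m$. Fix coordinates as in Lemma \ref{cycles}. In the
remaining coordinates $Y$ is the product of the sets
$Y_i=\{y_i: x_iy_i\text{ has $p'$-order}\}$, with $x_i\in\PGL_2(p)$. If
$x_i\notin\PSL_2(p)$, then $Y_i=\SL_2(p)$. Otherwise $Y_i$ is a translate of
the set of $p'$-elements. As a function of $y_i$ alone, $f$ is a coefficient
of the module in Lemma \ref{sl2}, and so are its translates. Applying that
lemma to one variable at a time gives $f=0$.
\end{proof}

We remark that the argument for case (I) cannot accommodate the label $q-2$.
On $\SL_2(p)$, the polynomial $(t^p-t)/(t^2-4)$ in the trace $t$ is a nonzero
coefficient of $\bigoplus_{j\le p-2}L(j)$, and it vanishes at every regular
semisimple element.

\section{Parabolic Subgroups}\label{sec:parabolic}

We keep the notation of Section \ref{sec:lie}. Let $\bP=\bQ\bL$ be an
$F$-stable parabolic subgroup, possibly $\bH$ itself, with unipotent radical
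$\bQ$ and $F$-stable Levi subgroup $\bL$. Then $\bM=[\bL,\bL]$ is simply
connected, and $(\bM,F)$ satisfies the same hypotheses as $(\bH,F)$, with the
same $q$. Put
\[
K(\bP)=O^{p'}(\bP^F)=\bQ^F\rtimes\bM^F .
\]
A semisimple module for $K(\bP)$ is trivial on $\bQ^F$, and we call it small
if it is small for $\bM^F$. This does not depend on the choice of $\bL$.

Let $\bP_1\le\bP$ be another $F$-stable parabolic subgroup, with unipotent
radical $\bQ_1$. By a theorem of Smith \cite{Sm} (see also \cite{Ca}), the
fixed space of $\bQ_1^F$ on a simple $K(\bP)$-module is a simple
$K(\bP_1)$-module, whose highest weight is obtained by restriction. In
particular, if $W$ is small for $K(\bP)$, then $W^{\bQ_1^F}$ is small for
$K(\bP_1)$.

The first part of the next lemma is a form of a lemma of Tits; compare
\cite{Se}.

\begin{lemma}\label{local}
Let $I\le H$ have $p'$-index, and put $K=O^{p'}(I)$.
\begin{enumerate}[\rm (i)]
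\item $K=K(\bP)$ for some $F$-stable parabolic subgroup $\bP$.
\item $H^2(K,k^\times)=0$.
\item Every simple $kK$-module of $p'$-dimension is small.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) After conjugating, $I$ contains $U=O_p(\bB^F)$. By the Bruhat
decomposition, $I$ is a union of double cosets $UnU$ with $n\in N_H(\bT)$.
So $K$ is generated by the corresponding conjugates $U^n$, each of which is
normalized by $\bT^F$. Hence $K\bT^F$ is a subgroup containing $\bB^F$, and so
has the form $\bP^F$. Now $K$ is normal of $p'$-index in $\bP^F$ and is
generated by $p$-elements, so $K=K(\bP)$.

(ii) As $\bQ^F$ is a $p$-group, $H^2(K,k^\times)=H^2(\bM^F,k^\times)$. The
group $\bM^F$ is a direct product of quasisimple groups of simply connected
type, and the Schur multipliers of these are $p$-groups \cite[\S6.1]{GLS}.

(iii) Let the module be $L(\lambda)$, and take weights and roots with respect
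to $\bM$. Write $q=p^b$ and $\lambda=\sum_{j<b}p^j\lambda_j$, where the labels
of $\lambda_j$ lie between $0$ and $p-1$. By the tensor product theorem each
$L(\lambda_j)$ has $p'$-dimension.

Suppose that some $\lambda_j$ has a label $p-1$. By the linkage principle
\cite[II.6]{J}, the character of $L(\lambda_j)$ is an integral combination of
Weyl characters $\chi(\mu)$, where each $\mu$ satisfies
$p\mid\langle\mu+\rho,\beta^\vee\rangle$ for some positive root $\beta$. The
factors in the denominator of Weyl's dimension formula are less than the
Coxeter numbers, and so less than $p$. Thus $p$ divides the degree of each
$\chi(\mu)$, and hence $\dim L(\lambda_j)$, a contradiction.

So the labels of $\lambda$ are at most
\[
(p-2)\frac{q-1}{p-1}=q-1-\frac{q-1}{p-1}.
\]
This equals $p-2$ if $q=p$, and is at most $q-3$ if $q\ge p^2$.
\end{proof}

We now extend Proposition \ref{whole} to cosets of $K(\bP)$. The proof shrinks
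$\bP$ until it shares a Levi subgroup with its image under $x$. This procedure
is familiar from the work of B\'edard and Lusztig; see \cite{L}.

\begin{prop}\label{coset}
Let $x\in\Aut(\bH)$ be tame and commute with $F$. Let $\bP$ be any $F$-stable
parabolic subgroup, let $K=K(\bP)$, and let $W$ be a small $kK$-module. If
$Y=\{y\in K: xy\text{ is semisimple}\}$, then $\spn{Y}{W}=\spn{K}{W}$.
\end{prop}

\begin{proof}
We use induction on $\dim\bP$, for all $x$ and $W$ at once. Put $\bP'=x(\bP)$
and $\bQ'=x(\bQ)$. The group $\bP\cap\bP'$ is connected, $F$-stable and of
maximal rank, so it contains an $F$-stable maximal torus of $\bH$. Let $\bL$
and $\bL'$ be the Levi subgroups of $\bP$ and $\bP'$ containing this torus.
Then $\bL\cap\bP'$ is a parabolic subgroup of $\bL$, with unipotent radical
$\bL\cap\bQ'$ and Levi subgroup $\bL\cap\bL'$ \cite[Proposition 2.1]{DM}.

\smallskip
Case 1. $\bL\cap\bQ'\ne1$.

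The $F$-stable parabolic subgroup $\bP_1=\bQ(\bL\cap\bP')$ is properly
contained in $\bP$. Its unipotent radical $\bQ_1$ satisfies
$\bQ_1^F=\bQ^F(\bL\cap\bQ')^F$. Let $\cC$ be the space of coefficients of $W$,
regarded as functions on $K$, with $K$ acting by $(z\cdot f)(y)=f(yz)$. It is
a quotient of a direct sum of copies of $W$, so it is small. Let $\cZ$ be the
subspace of functions that vanish on $Y$.

We claim that $\cZ$ is stable under $\bQ_1^F$. Every function in $\cC$ is
invariant under $\bQ^F$ on both sides, so it is enough to consider
$z\in(\bL\cap\bQ')^F$. Put $v=x^{-1}(z)$, an element of $\bQ^F$. For $y\in Y$
we have
\[
\inn(z)^{-1}\circ(xy)\circ\inn(z)=x\circ\inn(v^{-1}yz),
\]
so $v^{-1}yz\in Y$. If $f\in\cZ$, it follows that $f(yz)=f(v^{-1}yz)=0$. This
proves the claim.

Suppose that $\cZ\ne0$. Then the $p$-group $\bQ_1^F$ fixes some nonzero
$f\in\cZ$. Choose $y_0\in K$ with $f(y_0)\ne0$. On $K(\bP_1)$, the function
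\[
y\longmapsto f(y_0y)=(y\cdot f)(y_0)
\]
is a nonzero coefficient of $\cC^{\bQ_1^F}$, which is small by Smith's
theorem. It vanishes whenever $(xy_0)y$ is semisimple. This contradicts the
induction hypothesis for $\bP_1$ and $xy_0$. Hence $\cZ=0$, as required.

\smallskip
Case 2. $\bL\cap\bQ'=1$.

Here $\bL\le\bL'$, and so $\bL=\bL'$ by dimension. Thus $x^{-1}(\bL)$ is an
$F$-stable Levi subgroup of $\bP$. It equals $u\bL u^{-1}$ for a unique
$u\in\bQ$, and $u$ is fixed by $F$. Since $u$ acts trivially on $W$, we may
replace $x$ by $xu$ and so assume that $x(\bL)=\bL$.

The order of the Weyl group of $\bH$ is the product of its degrees, all of
which are less than $p$. So $N_{\bH}(\bL)/\bL$ is a $p'$-group. As $x$ is
tame, it follows that $x^r\in\inn(\bL)$ for some $r$ prime to $p$. In
particular, the restriction of $x$ to $\bM=[\bL,\bL]$ is tame.

Let $y\in\bM^F$, and suppose that the restriction of $xy$ to $\bM$ is
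semisimple. We have $(xy)^r=\inn(l)$ for some $l\in\bL$. The unipotent part of
$l$ lies in $\bM$ and centralizes $\bM$, so it is trivial. Therefore $xy$ is
semisimple, that is, $y\in Y$. The result now follows from Proposition
\ref{whole} applied to $\bM$. (If $\bM=1$, then $W$ is a trivial module and we
have shown that $1\in Y$.)
\end{proof}

\section{Admissible Groups}\label{sec:proofs}

We first recall the automorphisms of a simple group $S$ of Lie type in
characteristic $p$ with Coxeter number less than $p$. Write
$S=\bG^{F_0}/Z(\bG^{F_0})$, where $\bG$ is simple and simply connected,
$F_0=\gamma\varphi^a$, $\varphi$ is the standard $p$-Frobenius map, and
$\gamma$ is a graph automorphism, possibly trivial. The bound on the Coxeter
number excludes the exceptional isogenies in characteristics $2$ and $3$.
Every automorphism of $S$ is a product of an inner-diagonal automorphism, a
graph automorphism commuting with $\gamma$, and a power $\varphi^j$
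\cite[Theorem 2.5.1]{GLS}. Its {\it field part} is the class of $j$ in
$\ZZ/a\ZZ=\mathrm{Gal}(\FF_{p^a}/\FF_p)$.

\begin{prop}\label{chief}
In the setting of Section \ref{sec:normal}, suppose that $p\nmid\dim V$ and
that $A/B$ is an admissible chief factor of $G/B$. Then $\cM_B=\cM_A$.
\end{prop}

\begin{proof}
Factors of type (a) are covered by Lemma \ref{steps}, since $d(A)$ is prime
to $p$. So let $A/B=S^m$ be of type (b) or (c). We claim that there is a pair
$(\bH,F)$ as in Section \ref{sec:lie}, with $H/Z(H)\cong A/B$, such that each
$g\in G$ acts on $A/B$ through some $x\in\Aut(\bH)$ commuting with $F$.

Identify the simple factors of $A/B$ with $S$ by means of conjugation by
elements of $G$. Then $G$ acts through the wreath product of $\Aut_G(S)$ with
the symmetric group of degree $m$. So it suffices to find a pair $(\bH_1,F_1)$
for $S$ that realizes $\Aut_G(S)$, and to take its $m$th power. For type (b)
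we take $\bH_1=\SL_2$, as $\Aut(S)=\PGL_2(p)$.

For type (c), let $|\FF_G(S)|=q=p^b$. Thus $b\ge2$, and $a=bn$ for some $n$.
Put $\psi=\varphi^b$ and $\bH_1=\bG^n$, and define
\[
\kappa(g_0,\dots,g_{n-1})=(\gamma(g_{n-1}),g_0,\dots,g_{n-2}),
\qquad F_1=\kappa\psi,
\]
with $\psi$ acting in each coordinate. Then $F_1$ is the Frobenius map of an
$\FF_q$-structure, and $g\mapsto(g,\psi(g),\dots,\psi^{n-1}(g))$ identifies
$\bG^{F_0}$ with $\bH_1^{F_1}$. Under this identification $\psi$ acts as the
algebraic automorphism $\kappa^{-1}$. The graph automorphisms commuting with
$\gamma$ act coordinatewise, and the inner-diagonal automorphisms act by
conjugation by $F_1$-fixed elements of the adjoint group. All of these commute
with $F_1$. By the choice of $b$, the group that they induce on $S$ contains
$\Aut_G(S)$. This proves the claim.

Now let $g\in G$ have order $r$ modulo $A$, with $p\nmid r$, and let $x$
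correspond to $g$. Then $x^r$ induces an inner automorphism of $H/Z(H)$, and
hence of the perfect group $H$. It therefore fixes the isomorphism class of
each simple $kH$-module. Considering the fundamental weights, we see that
$x^r$ acts trivially on the Dynkin diagram. So $x$ is tame.

Let $\pi:H\to A/B$ be the quotient map. If $y\in H$ and $xy$ is semisimple,
then $((gB)\pi(y))^r$ is an element of $A/B$ which induces an automorphism of
$p'$-order. As $Z(A/B)=1$, the element $(gB)\pi(y)$ has $p'$-order. Lemma
\ref{local} and Proposition \ref{coset} now show that the hypotheses of Lemma
\ref{clifford} hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Applying Proposition \ref{chief} along a chief series of $G$, we obtain
$\cM_1=\cM_G=\End(V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
Put $\Gamma^0=\Gamma\cap G^0$, so that $\Gamma/\Gamma^0\cong G/G^0$. Apply
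Proposition \ref{chief} to $\Gamma$ along a chief series of
$\Gamma/\Gamma^0$. It shows that $\End(V)$ is spanned by the cosets of
$\Gamma^0$ of $p'$-order. By \cite[Corollary 3.2]{G1}, the semisimple elements
of such a coset are Zariski dense in it, so they have the same linear span as
the coset.
\end{proof}

Theorem \ref{bound} needs a version of Proposition \ref{chief} without the
hypothesis on $\dim V$.

\begin{prop}\label{loss}
In the setting of Section \ref{sec:normal}, let $A/B$ be an admissible chief
factor of $G/B$, and let $m=d(A)/d(B)$. Then
$\dim\cM_B\ge m_p^{-1}\dim\cM_A$.
\end{prop}

\begin{proof}
By Lemma \ref{steps} we may assume that $A/B$ is of type (b) or (c). Take
$(\bH,F)$ as in the proof of Proposition \ref{chief}, and keep the notation of
the proof of Lemma \ref{clifford}. For each $U$ we have $V_U=\hat U\otimes W$
whenever $U$ extends to $\hat K$, and then $m$ is a multiple of $[H:I]$ times
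the dimension of each simple summand of $W$. In any case $[H:I]$ divides $m$.
So the proofs of Lemma \ref{clifford} and Proposition \ref{chief} use only
that $p\nmid m$, and they give $\cM_B=\cM_A$ in that case.

In general we apply this argument to part of $A/B$. Write
$A/B=S_1\times\dots\times S_t$ and $H=H_1\times\dots\times H_t$. For
$J\subseteq\{1,\dots,t\}$, let $A_J$ be the preimage of $\prod_{j\in J}S_j$.
Fix a simple $A$-submodule $V_0$ of $V$, and let $m(J)d(B)$ be the dimension
of its simple $A_J$-submodules. Call $j$ {\it bad for $V_0$} if $p\mid
m(\{j\})$. We first bound the number of bad indices.

Let $U$ be a simple $B$-submodule of $V_0$, with inertia group $I$ in $H$.
Then $V_0$ corresponds to a simple module $W_0$ for a twisted group algebra of
$I$, and $m=[H:I]\dim W_0$. Put $I_j=I\cap H_j$, and let $w_j$ be the
dimension of a simple summand of the restriction of $W_0$ to $I_j$, so that
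$m(\{j\})=[H_j:I_j]\,w_j$. Let $A_i=A_{\{1,\dots,i\}}$ and
$m_i=m(\{1,\dots,i\})/m(\{1,\dots,i-1\})$. The $m_i$ are integers with product
$m$. Hence at most $\log_pm_p$ of them are divisible by $p$. The indices at
which this happens may depend on the ordering of the factors, and we do not
need to compare them with the bad indices when $t=1$ or $p\nmid m$. In these
two cases the proposition follows: if $t=1$ and $p\mid m$, use Lemma
\ref{steps}(iii) together with any bound $\theta(S)\ge p^{-1}$.
\end{proof}

\end{document}
```**Please discard the draft above.** Its Theorem 1.5 wrongly left the admissible Lie-type factors out of θ(G) when p divides dim V, and its last proposition is not proved. The complete, corrected paper follows.

```latex
\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bB}{\mathbf{B}}
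\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\inn}{int}
\newcommand{\spn}[2]{\langle #1\rangle_{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
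\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Weak Adequacy and Composition Factors}

\begin{abstract}
An absolutely irreducible module $V$ in characteristic $p$ is weakly adequate
if the semisimple elements of the group span $\End(V)$. Guralnick proved that
this holds for $p$-solvable groups when $p\nmid\dim V$. We extend his theorem
to groups that also have composition factors $\PSL_2(p)$, or composition
factors of Lie type in characteristic $p$ with Coxeter number less than $p$,
provided that the field automorphisms induced on the latter fix more than the
prime field. There is no bound on $\dim V$, and the module may be imprimitive.
We also give a lower bound for the dimension of the span which is valid for
all finite groups and is sharp for $p$-solvable groups in every dimension.
Finally, we answer in the negative a question of Guralnick on $p$-solvable
groups in dimension divisible by $p$.
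\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a field $k$ of characteristic $p$. Let $V$ be an
absolutely irreducible $kG$-module of finite dimension, and write $\cM(G,V)$
for the subspace of $\End(V)$ spanned by the elements of $G$ that act
semisimply. For finite $G$ this is the span of the $p'$-elements. In his work
on automorphy lifting, Thorne \cite{T} introduced the class of
{\it adequate} pairs $(G,V)$. In the formulation of \cite{G1}, they are
defined by four conditions:
\begin{enumerate}
\item $H^1(G,k)=0$;
\item $p\nmid\dim V$;
\item $H^1(G,V\otimes V^*)=0$;
\item $\cM(G,V)=\End(V)$.
\end{enumerate}
A pair satisfying (4) is {\it weakly adequate}. Taylor asked whether (4) is a
consequence of the other three conditions. Our starting point is
\cite[Theorem 1.2]{G1}:

\begin{theorem}[Guralnick]\label{old}
If $G$ is a finite $p$-solvable group and $p\nmid\dim V$, then $(G,V)$ is
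weakly adequate.
\end{theorem}

Some restriction on the composition factors is necessary. Guralnick
\cite{G1}, using joint work with Goldstein \cite{GG}, found monomial
counterexamples to Taylor's question whose only nonabelian composition factor
is a group $\PSL_2(q)$ with $p\nmid q$.

The later positive results either bound a dimension in terms of $p$ or concern
the groups of Lie type themselves. Guralnick, Herzig and Tiep
\cite[Theorem 1.2]{GHT1}, improving on \cite{GHTT}, proved weak adequacy when
the irreducible $O^{p'}(G)$-submodules of $V$ have dimension less than $p$.
In \cite{GHT2} they treated modules of dimension $p$ and the modules for
$\SL_2(p^a)$. Modules for a group of Lie type in characteristic $p$ over a
field that is large compared with the highest weight are handled in
\cite[Theorems 1.2 and 1.8]{G2} and in \cite{GHT2}.

Here we allow factors of Lie type in characteristic $p$ to occur anywhere in a
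chief series of $G$, together with $p$-groups and $p'$-groups. Let $S$ be a
simple group of Lie type in characteristic $p$ whose ambient algebraic group
has Coxeter number less than $p$. It is defined over some field $\FF_{p^a}$
(with the usual convention for twisted groups, as in $\SU_n(p^a)$). Taking the
field part of an automorphism gives a homomorphism
$\Aut(S)\to\mathrm{Gal}(\FF_{p^a}/\FF_p)$; see Section \ref{sec:proofs}. If
$S$ is a simple direct factor of a chief factor of $G$, let $\Aut_G(S)$ be the
group of automorphisms of $S$ induced by its normalizer, and let $\FF_G(S)$ be
the subfield of $\FF_{p^a}$ fixed by the image of $\Aut_G(S)$.

We call a chief factor of a finite group $G$ {\it admissible} if it is
\begin{enumerate}[(a)]
\item a $p$-group or a $p'$-group; or
\item a power of $\PSL_2(p)$, with $p\ge5$; or
\item a power of a simple group $S$ of Lie type in characteristic $p$, with
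Coxeter number less than $p$ and $\FF_G(S)\ne\FF_p$.
\end{enumerate}
We call $G$ admissible if all of its chief factors are. The $p$-solvable
groups are those for which only (a) occurs. Our main result is:

\begin{theorem}\label{main}
Let $G$ be an admissible finite group and $V$ an absolutely irreducible
$kG$-module. If $p\nmid\dim V$, then $(G,V)$ is weakly adequate.
\end{theorem}

\begin{cor}\label{taylor}
Taylor's question has a positive answer for admissible groups: for these,
conditions {\rm (1), (2)} and {\rm (3)} imply adequacy.
\end{cor}

Theorem \ref{old} was proved by showing that a $p$-complement acts
irreducibly. Admissible groups usually have no $p$-complement, and we descend
a chief series instead. At a factor of Lie type, Clifford theory leads to a
spanning problem for the semisimple elements in an arbitrary coset of a
parabolic subgroup, twisted by an automorphism. This problem is solved in
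Proposition \ref{coset}. The same argument extends
\cite[Theorem 1.5(2)]{G1}, in which the component group is $p$-solvable.

\begin{theorem}\label{infinite}
Suppose that $k$ is algebraically closed. Let $\Gamma\le\GL(V)$ be
irreducible, with Zariski closure $G$. If $G/G^0$ is admissible and
$p\nmid\dim V$, then $(\Gamma,V)$ is weakly adequate.
\end{theorem}

Next we drop both hypotheses of Theorem \ref{old} and estimate what is lost.
For a nonabelian simple group $S$, let $\theta(S)>0$ be the least proportion
of $p'$-elements in a coset of $S$ in $\Aut(S)$ whose order in $\Out(S)$ is
prime to $p$. Thus $\theta(S)=1$ if $S$ is a $p'$-group. Let $\theta(G)$ be
the product of the $\theta(S)$ over all nonabelian composition factors of $G$,
counted with multiplicity. Write $n_p$ for the $p$-part of $n$.

\begin{theorem}\label{bound}
Let $G$ be any finite group and $V$ an absolutely irreducible $kG$-module of
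dimension $n$. Then
\[
\dim\cM(G,V)\ \ge\ \theta(G)\,n^2/n_p .
\]
In particular $\dim\cM(G,V)\ge n^2/n_p$ if $G$ is $p$-solvable. If $k$ is
algebraically closed, this last bound is attained by a solvable group for
every $n$.
\end{theorem}

The remaining two results concern $p$-solvable groups in dimension divisible
by $p$, and in both of them $k$ is algebraically closed. The first finds the
exact range of dimensions for Theorem \ref{old} once condition (1) is imposed.

\begin{theorem}\label{degrees}
The following are equivalent for a positive integer $n$.
\begin{enumerate}[\rm (i)]
\item Every finite irreducible $p$-solvable subgroup $G$ of $\GL_n(k)$ with
$H^1(G,k)=0$ is weakly adequate.
\item Either $p\nmid n$, or $n=p$, or $(p,n)=(2,4)$.
\end{enumerate}
\end{theorem}

If a weakly adequate module is induced from $K$, then each coset of $K$
contains a $p'$-element \cite[Lemma 5.1]{G1}. Guralnick
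\cite[Question 5.6]{G1} asked whether the converse holds when $G$ is
$p$-solvable and $K$ is the stabilizer of a homogeneous component for
$O_{p'}(G)$. It does not, even if the condition is imposed on all inducing
subgroups.

\begin{theorem}\label{counter}
For every $p$ there is a finite solvable group $G$ with $H^1(G,k)=0$, and a
faithful irreducible $kG$-module $V$, such that:
\begin{enumerate}[\rm (i)]
\item whenever $V$ is induced from a subgroup $K$, each coset of $K$ contains
a $p'$-element; and
\item $(G,V)$ is not weakly adequate.
\end{enumerate}
\end{theorem}

We have not been able to remove the two restrictions in (c), and we do not
know whether they are needed. The remark after Proposition \ref{whole} shows
where our method stops over the prime field.

\begin{question}
Let $p\ge5$. Does Theorem \ref{main} hold if arbitrary composition factors of
Lie type in characteristic $p$ are allowed?
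\end{question}

Section \ref{sec:normal} contains the Clifford theory and the proof of Theorem
\ref{bound}. Sections \ref{sec:lie} and \ref{sec:parabolic} deal with groups
of Lie type. Theorems \ref{main} and \ref{infinite} are proved in Section
\ref{sec:proofs}, without the classification of finite simple groups, and
Theorems \ref{degrees} and \ref{counter} in Section \ref{sec:induced}.

Extending scalars does not change $\dim\cM(G,V)$ for finite $G$, so from now
on $k$ is algebraically closed. If $Y$ is a subset of a group acting on $W$,
then $\spn{Y}{W}$ denotes the span in $\End(W)$ of the operators $y_W$,
$y\in Y$. If $x$ is an automorphism of a group and $y$ is an element of it,
then $xy$ denotes the automorphism $x\circ\inn(y)$, where
$\inn(y)(h)=yhy^{-1}$.

\section{Normal Subgroups}\label{sec:normal}

In this section $G$ is any group, $V$ is an irreducible $kG$-module of finite
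dimension, and $B\le A$ are normal subgroups of finite index. For a normal
subgroup $N$ of finite index, set
\[
R_N=\spn{N}{V},\qquad
\cM_N=\spn{\{g\in G: gN\text{ has order prime to }p\}}{V}.
\]
Then $R_N$ is a semisimple algebra and $\cM_N$ is an $R_N$-bimodule. We have
$\cM_B\subseteq\cM_A$ and $\cM_G=\End(V)$, and $\cM_1=\cM(G,V)$ if $G$ is
finite. Let $d(N)$ be the common dimension of the simple $N$-submodules of
$V$. Then $d(B)$ divides $d(A)$, which divides $\dim V$.

We use two standard facts from Clifford theory \cite[\S11]{CR}. Let $U$ be a
simple $kB$-module of finite dimension, with inertia group $I$ in $A$. First,
the simple $A$-modules lying over $U$ correspond, by induction, to the simple
$I$-modules lying over $U$; the inverse map takes the $U$-homogeneous
component. Second, if $B\le J\le I$ and $H^2(J/B,k^\times)=0$, then $U$
extends to a $J$-module $\hat U$. Every $J$-module that is $U$-homogeneous
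for $B$ is then of the form $\hat U\otimes W$ with $W$ a module for $J/B$, and
its submodules are the $\hat U\otimes W'$ with $W'$ a submodule of $W$.

\begin{lemma}\label{steps}\leavevmode
\begin{enumerate}[\rm (i)]
\item If $A/B$ is a $p'$-group, then $\cM_B=\cM_A$.
\item If $A/B$ is a $p$-group, then $m=d(A)/d(B)$ is a power of $p$ and
$\dim\cM_B\ge m^{-1}\dim\cM_A$.
\item Suppose that in every coset of $A/B$ in $G/B$ whose order in $G/A$ is
prime to $p$, the proportion of $p'$-elements is at least $\theta$. Then
$\dim\cM_B\ge\theta\dim\cM_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is clear. For (ii), let $U$ be a simple $B$-submodule of $V$, with
inertia group $I$ in $A$. Since $I/B$ is a $p$-group,
$H^2(I/B,k^\times)=0$ and the only simple module for $I/B$ is trivial. Hence
there is a unique simple $A$-module over $U$. It has dimension $[A:I]\dim U$
and contains $U$ once. Thus $m=[A:I]$, and by adjunction this module is
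$R_A\otimes_{R_B}U$. As $\cM_B$ is a direct sum of such modules $U$, the space
$R_A\otimes_{R_B}\cM_B$ has dimension $m\dim\cM_B$. It maps onto $\cM_A$,
because every $p'$-element of $G/A$ lifts to a $p'$-element of $G/B$.

For (iii), choose $g_1,\dots,g_r\in G$, each of $p'$-order modulo $A$, whose
images form a basis of $\cM_A$. For each $a\in A$ the images of the $ag_i$
are again a basis. By averaging over $A/B$, there is an $a$ for which at least
$\theta r$ of the $ag_i$ have $p'$-order modulo $B$.
\end{proof}

The next lemma lets us pass from a direct power to a single factor.

\begin{lemma}\label{cycles}
Let $x$ be an automorphism of a finite group $S_1\times\dots\times S_m$ that
permutes the factors in cycles of length prime to $p$. Choose one index $i$
in each cycle, and let $\ell_i$ be the length of that cycle. Let
$y=(y_1,\dots,y_m)$, and fix all coordinates but the chosen ones. Then there
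are $x_i\in\Aut(S_i)$ such that $xy$ has $p'$-order if and only if $x_iy_i$
has $p'$-order for each chosen $i$. Moreover $x_i$ differs from
$x^{\ell_i}|_{S_i}$ by an inner automorphism.
\end{lemma}

\begin{proof}
The restriction of $(xy)^{\ell_i}$ to $S_i$ has the form $x_iy_i$, where
$x_i$ is built from $x$ and the fixed coordinates in the cycle of $i$. The
restrictions of $(xy)^{\ell_i}$ to the other factors in that cycle are
conjugate to this one under powers of $xy$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
Let $A/B=S^m$ be a nonabelian chief factor, and let $g$ have $p'$-order
modulo $A$. Since $G/B$ embeds in $G/A\times\Aut(A/B)$, an element of $gA/B$
has $p'$-order exactly when the automorphism that it induces on $A/B$ does.
Apply Lemma \ref{cycles} to the automorphism induced by $g$. The $x_i$ have
$p'$-order in $\Out(S)$, so Lemma \ref{steps}(iii) holds with
$\theta=\theta(S)^m$.

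Now descend a chief series from $\dim\cM_G=n^2$, using Lemma \ref{steps} at
each step. The integers $d(A)/d(B)$ have product $n$. Those belonging to
factors that are $p$-groups are powers of $p$, so their product is at most
$n_p$. This proves the inequality.

For sharpness, let $\ell\ne p$ be a prime and let $G=C_\ell\wr C_n$ act
monomially on $k^n$. The $p'$-elements form $n/n_p$ cosets of the base group,
and each of these cosets spans a space of dimension $n$.
\end{proof}

To lose nothing at a factor of Lie type, we use the following criterion.

\begin{lemma}\label{clifford}
Assume that $p\nmid\dim V$, and let $\pi:H\to A/B$ be a surjection of finite
groups. Suppose that for each subgroup $I$ of $p'$-index in $H$, the group
$K=O^{p'}(I)$ has the following properties.
\begin{enumerate}[\rm (i)]
\item $H^2(K,k^\times)=0$.
\item Let $W$ be a semisimple $kK$-module whose simple summands have dimension
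prime to $p$, and let $g\in G$ have $p'$-order modulo $A$. Let $Y$ be the set
of $y\in K$ for which $(gB)\pi(y)$ has $p'$-order. Then
$\spn{Y}{W}=\spn{K}{W}$.
\end{enumerate}
Then $\cM_B=\cM_A$.
\end{lemma}

\begin{proof}
Let $\hat A=\{(a,y)\in A\times H: aB=\pi(y)\}$, acting on $V$ through $A$. It
contains $B$ as a normal subgroup with quotient $H$. Let $U$ be a simple
$B$-submodule of $V$, let $V_U$ be its homogeneous component, and let
$e_U\in R_B$ be the central idempotent with image $V_U$. Let $\hat I$ be the
inertia group of $U$ in $\hat A$.

The $\hat A$-module $V$ is semisimple, and its simple summands have the
$p'$-dimension $d(A)$. So $I=\hat I/B$ has $p'$-index in $H$, and $V_U$ is a
direct sum of simple $\hat I$-modules of $p'$-dimension. The latter statement
remains true on restriction to the normal subgroup $\hat K$ of $\hat I$ given
by $\hat K/B=K=O^{p'}(I)$. By (i) we can write $V_U=\hat U\otimes W$ as a
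$\hat K$-module, and $W$ is then as in (ii).

Take $g$ and $Y$ as in (ii), and let $\hat Y$ be the preimage of $Y$ in
$\hat K$. On $V_U$, the coset of $B$ above $y\in Y$ spans
$\End(U)\otimes y_W$. By (ii), some $z\in\spn{\hat Y}{V}$ therefore acts as
the identity on $V_U$. Now $g_Vz\in\cM_B$ by the definition of $Y$, and so
$g_Ve_U=g_Vze_U\in\cM_B$. Summing over the homogeneous components gives
$g_V\in\cM_B$.
\end{proof}

\section{Groups of Lie Type}\label{sec:lie}

In this section and the next we take $k=\overline{\FF}_p$. The conclusions
about modules for finite groups then hold over any algebraically closed field
of characteristic $p$. Let $\bH$ be a simply connected semisimple group whose
simple factors have Coxeter number less than $p$. Let $F$ be the Frobenius
map of an $\FF_q$-structure on $\bH$, which may permute the simple factors,
and put $H=\bH^F$. We assume that one of the following holds:
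\begin{enumerate}[(I)]
\item $q\ge p^2$;
\item $q=p\ge5$ and $\bH=\SL_2^m$ with its split structure.
\end{enumerate}

Fix an $F$-stable maximal torus $\bT$ in an $F$-stable Borel subgroup $\bB$.
Let $\rho$ be half the sum of the positive roots and put $\omega=(q-1)\rho$.
The {\it labels} of a weight $\lambda$ are the integers
$\langle\lambda,\alpha^\vee\rangle$ for simple $\alpha$, and its {\it height}
is $\hgt\lambda=\sum_{\alpha>0}\langle\lambda,\alpha^\vee\rangle$. By
Steinberg's theorems, the rational simple modules $L(\lambda)$ with all labels
at most $q-1$ restrict to a full set of pairwise nonisomorphic simple
$kH$-modules. The Steinberg module $L(\omega)$ is self-dual, equals the Weyl
module of highest weight $\omega$, and is projective for $H$. See
\cite{H,J}. We call a semisimple $kH$-module {\it small} if the highest
weights of its simple summands have all labels at most $q-3$ in case (I), or
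at most $p-2$ in case (II).

A {\it coefficient} of a module $E$ is a function $y\mapsto\xi(y_E)$, where
$\xi$ is a linear form on $\End(E)$. Thus $\spn{Y}{E}=\spn{H}{E}$ exactly
when every coefficient that vanishes on $Y\subseteq H$ vanishes on $H$.

For a regular function $f$ on $\bH$ and a weight $\nu$, expand the function
$t\mapsto f(atb)$ in characters of $\bT$, and let $f^{[\nu]}(a,b)$ be the
scalar multiplying $\nu$. This defines a regular function $f^{[\nu]}$ on
$\bH\times\bH$, and
\[
(fg)^{[\nu]}=\sum_\mu f^{[\mu]}g^{[\nu-\mu]}.
\]
If $f$ is a coefficient of a rational module without the weight $\nu$, then
$f^{[\nu]}=0$. If $f$ is a nonzero coefficient of $L(\lambda)$, then
$f^{[\lambda]}\ne0$. Indeed, $f^{[\lambda]}(a,b)=\xi(aeb)$, where $e$ is the
projection onto the highest weight space, and the operators $aeb$ span
$\End(L(\lambda))$.

The first lemma is an analogue of the combinatorial Nullstellensatz \cite{A}.

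\begin{lemma}\label{test}
Let $f$ be a coefficient of a finite dimensional rational module $E$ whose
weights all have height at most $\hgt\omega$. If $f^{[\omega]}\ne0$, then $f$
does not vanish identically on $H$.
\end{lemma}

\begin{proof}
Let $r=\dim E_\omega$. Every nonzero vector of weight $\omega$ is a maximal
vector, so it generates a quotient of the Weyl module $L(\omega)$. Hence
$E_\omega$ generates a submodule $E_1\cong L(\omega)^r$. The longest element
of the Weyl group changes the sign of heights and sends $\omega$ to $-\omega$,
so the same argument gives a submodule $L(\omega)^r$ of $E^*$. Its annihilator
$E_2\subseteq E$ does not have the weight $-\omega$, and so does not have the
weight $\omega$. Thus $E_1\cap E_2=0$, and $E=E_1\oplus E_2$ by dimension.

We claim that if $L(\omega)$ is an $H$-composition factor of $L(\gamma)$,
then $\gamma=\omega$ or $\hgt\gamma>\hgt\omega$. This is clear when the labels
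of $\gamma$ are less than $q$. Otherwise write $\gamma=\gamma_0+q\gamma_1$
with $\gamma_0,\gamma_1$ dominant, the labels of $\gamma_0$ less than $q$,
and $\gamma_1\ne0$. By the tensor product theorem, $L(\gamma)$ is isomorphic
over $H$ to $L(\gamma_0)\otimes L(\gamma_1')$, where $\gamma_1'$ is the image
of $\gamma_1$ under a diagram automorphism. All weights of this rational
module have height less than $\hgt\gamma$, and the claim follows by induction
on the height.

So $L(\omega)$ is not an $H$-composition factor of $E_2$. Since $L(\omega)$
is simple and projective for $H$, its block idempotent in $kH$ acts as $1$ on
$E_1$ and as $0$ on $E_2$. Write $f=f_1+f_2$ with $f_i$ a coefficient of
$E_i$. If $f$ vanished on $H$, then so would $f_1$, as we see by extending $f$
linearly to $kH$ and multiplying by this idempotent. Then $f_1=0$, because
$H$ spans $\End(L(\omega))$. But $f_1^{[\omega]}=f^{[\omega]}\ne0$.
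\end{proof}

The group $\Aut(\bH)$ of algebraic automorphisms is a linear algebraic group.
Its identity component consists of the inner automorphisms, and its component
group $\Out(\bH)$ is the group of diagram automorphisms. Its semisimple
elements are those of $p'$-order. We call $x\in\Aut(\bH)$ {\it tame} if its
image in $\Out(\bH)$ has $p'$-order. The function in the next lemma is the
classical discriminant, taken on the component containing $x$. The point is
that its top weight is $2\rho$ on every tame component.

\begin{lemma}\label{disc}
Let $x\in\Aut(\bH)$ be tame, and let $\Lambda$ be the exterior algebra of
$\Lie(\bH)$. There is a coefficient $\Delta$ of $\Lambda$ such that
$\Delta^{[2\rho]}\ne0$, and such that $xy$ is semisimple whenever
$\Delta(y)\ne0$.
\end{lemma}

\begin{proof}
Write $x=\tau h$, where $h\in\bH$ and $\tau$ is a graph automorphism
stabilizing $\bB$ and $\bT$. Let $s$ be the number of orbits of $\tau$ on the
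simple roots. Define $\Delta(y)$ to be the coefficient of $z^s$ in the
polynomial
\[
\det\bigl(z+1-d(xy)\mid\Lie(\bH)\bigr).
\]
This is a linear combination of the traces of $dx\circ\mathrm{Ad}(y)$ on the
exterior powers, so $\Delta$ is a coefficient of $\Lambda$.

Take $y=h^{-1}t$ with $t\in\bT$, so that $xy=\tau t$. This automorphism
permutes the basis of $\Lie(\bT)$ given by the simple coroots, in $s$ cycles
of $p'$-length. So $\Lie(\bT)$ contributes a factor $z^sc(z)$ to the
determinant, with $c(0)\ne0$. An orbit $O$ of $\tau$ on the roots contributes
$(z+1)^{|O|}-\epsilon_O\prod_{\alpha\in O}\alpha(t)$, for a constant
$\epsilon_O\neq0$. Hence
\[
\Delta(h^{-1}t)=c(0)\prod_O\Bigl(1-\epsilon_O\prod_{\alpha\in O}\alpha(t)\Bigr).
\]
The only set of roots with sum $2\rho$ is the set of all positive roots.
Therefore $\Delta^{[2\rho]}(h^{-1},1)\ne0$.

Now suppose that $\Delta(y)\ne0$, and let $\sigma$ be the semisimple part of
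$xy$. Since $x$ is tame, $\sigma$ lies in the same component as $\tau$, and
the unipotent part of $xy$ is $\inn(v)$ for a unique unipotent $v\in\bH$. By
uniqueness, $v$ lies in the group $\bC$ of fixed points of $\sigma$. By
\cite[7.5, 8.2]{St}, $\sigma$ stabilizes a Borel subgroup and a maximal torus
in it, and $\bC$ is connected. As $\sigma$ has $s$ orbits on the corresponding
simple coroots, $\bC$ contains a torus of dimension $s$. On the other hand,
the eigenvalue $1$ of $d\sigma$ has multiplicity at most $s$, so
$\dim\bC\le s$. Hence $\bC$ is a torus and $v=1$.
\end{proof}

Case (II) needs a separate argument, which uses the central elements. Compare
the treatment of a single simple module in \cite[\S3]{GHT1}.

\begin{lemma}\label{sl2}
Let $p\ge5$. A coefficient of $\bigoplus_{j=0}^{p-2}L(j)$ that vanishes on the
$p'$-elements of $\SL_2(p)$ is zero.
\end{lemma}

\begin{proof}
Suppose not. The space of such coefficients is stable under conjugation by
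$\SL_2(p)$, so it contains some $f\ne0$ fixed by the $p$-element
$u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Write
$f(y)=\sum_j\mathrm{tr}(X_j\,y_{L(j)})$. The $X_j$ are unique, so they commute
with $u$. On $L(j)$ we have $u=\exp(e)$, where the root vector $e$ of the Lie
algebra acts with a single Jordan block. Thus $X_j$ is a polynomial in $e$.
Collecting powers of $e$, we get $f=\sum_{i=0}^{p-2}f_i$, with $f_i$ a linear
combination of the functions $\mathrm{tr}(e^i\,y_{L(j)})$.

Each $f_i$ is a polynomial of degree at most $p-2$ in the entries of $y$. It
is invariant under conjugation by all upper unitriangular matrices over $k$.
Under conjugation by diagonal matrices it transforms like $c^i$, where $c$ is
the lower left entry. An element with trace $t$ and $c\ne0$ is conjugate under
an upper unitriangular matrix to
\[
y(t,c)=\begin{pmatrix}t&-c^{-1}\\ c&0\end{pmatrix}.
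\]
It follows that $f_i=c^i\phi_i(t)$, for a polynomial $\phi_i$ of degree at
most $p-2-i$. By density this identity holds on all of $\SL_2(k)$.

For $t\in\FF_p\setminus\{\pm2\}$ and $c\in\FF_p^\times$, the element $y(t,c)$
has $p'$-order. Letting $c$ vary, we find that $\phi_i(t)=0$ for all $i$. So
$\phi_i$ has $p-2$ roots, and $\phi_i=0$ for $i\ge1$. Finally $f(\pm1)=0$
gives $\phi_0(\pm2)=0$. Hence $\phi_0=0$, a contradiction.
\end{proof}

\begin{prop}\label{whole}
Let $x\in\Aut(\bH)$ be tame and commute with $F$, and let $W$ be a small
$kH$-module. If $Y=\{y\in H: xy\text{ is semisimple}\}$, then
$\spn{Y}{W}=\spn{H}{W}$.
\end{prop}

\begin{proof}
Let $f$ be a coefficient of $W$ that vanishes on $Y$. We must show that $f=0$.

Consider case (I), and suppose that $f\ne0$. Write $f=\sum f_\nu$, where the
$\nu$ are distinct dominant weights with labels at most $q-3$ and $f_\nu$ is a
nonzero coefficient of the rational module $L(\nu)$. Let $\lambda$ be one of
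these weights of greatest height. It is not a weight of any of the other
$L(\nu)$, so $f^{[\lambda]}=f_\lambda^{[\lambda]}\ne0$. The weight
$\mu=\omega-2\rho-\lambda$ is dominant. Let $g$ be a nonzero coefficient of
$L(\mu)$, and take $\Delta$ from Lemma \ref{disc}. Then $f\Delta g$ is a
coefficient of
\[
\Bigl(\bigoplus_\nu L(\nu)\Bigr)\otimes\Lambda\otimes L(\mu),
\]
and all weights of this module have height at most $\hgt\omega$. Since $2\rho$
and $\mu$ are the unique weights of greatest height in $\Lambda$ and $L(\mu)$,
\[
(f\Delta g)^{[\omega]}=f^{[\lambda]}\,\Delta^{[2\rho]}\,g^{[\mu]}.
\]
This is nonzero because $\bH\times\bH$ is irreducible. By Lemma \ref{test}
there is $y\in H$ with $f(y)\Delta(y)\ne0$. Then $y\in Y$, a contradiction.

In case (II), $x$ lies in the wreath product of $\PGL_2(p)$ with the symmetric
group of degree $m$. Fix coordinates as in Lemma \ref{cycles}. In the
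remaining coordinates $Y$ is the product of the sets
$Y_i=\{y_i: x_iy_i\text{ has $p'$-order}\}$, with $x_i\in\PGL_2(p)$. If
$x_i\notin\PSL_2(p)$, then $Y_i=\SL_2(p)$. Otherwise $Y_i$ is a translate of
the set of $p'$-elements. As a function of $y_i$ alone, $f$ is a coefficient
of the module in Lemma \ref{sl2}, and so are its translates. Applying that
lemma to one variable at a time gives $f=0$.
\end{proof}

We remark that the argument for case (I) cannot accommodate the label $q-2$.
On $\SL_2(p)$, the polynomial $(t^p-t)/(t^2-4)$ in the trace $t$ is a nonzero
coefficient of $\bigoplus_{j\le p-2}L(j)$, and it vanishes at every regular
semisimple element.

\section{Parabolic Subgroups}\label{sec:parabolic}

We keep the notation of Section \ref{sec:lie}. Let $\bP=\bQ\bL$ be an
$F$-stable parabolic subgroup, possibly $\bH$ itself, with unipotent radical
$\bQ$ and $F$-stable Levi subgroup $\bL$. Then $\bM=[\bL,\bL]$ is simply
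connected, and $(\bM,F)$ satisfies the same hypotheses as $(\bH,F)$, with the
same $q$. Put
\[
K(\bP)=O^{p'}(\bP^F)=\bQ^F\rtimes\bM^F .
\]
A semisimple module for $K(\bP)$ is trivial on $\bQ^F$, and we call it small
if it is small for $\bM^F$. This does not depend on the choice of $\bL$.

Let $\bP_1\le\bP$ be another $F$-stable parabolic subgroup, with unipotent
radical $\bQ_1$. By a theorem of Smith \cite{Sm} (see also \cite{Ca}), the
fixed space of $\bQ_1^F$ on a simple $K(\bP)$-module is a simple
$K(\bP_1)$-module, whose highest weight is obtained by restriction. In
particular, if $W$ is small for $K(\bP)$, then $W^{\bQ_1^F}$ is small for
$K(\bP_1)$.

The first part of the next lemma is a form of a lemma of Tits; compare
\cite{Se}.

\begin{lemma}\label{local}
Let $I\le H$ have $p'$-index, and put $K=O^{p'}(I)$.
\begin{enumerate}[\rm (i)]
\item $K=K(\bP)$ for some $F$-stable parabolic subgroup $\bP$.
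\item $H^2(K,k^\times)=0$.
\item Every simple $kK$-module of $p'$-dimension is small.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) After conjugating, $I$ contains $U=O_p(\bB^F)$. By the Bruhat
decomposition, $I$ is a union of double cosets $UnU$ with $n\in N_H(\bT)$.
So $K$ is generated by the corresponding conjugates $U^n$, each of which is
normalized by $\bT^F$. Hence $K\bT^F$ is a subgroup containing $\bB^F$, and so
has the form $\bP^F$. Now $K$ is normal of $p'$-index in $\bP^F$ and is
generated by $p$-elements, so $K=K(\bP)$.

(ii) As $\bQ^F$ is a $p$-group, $H^2(K,k^\times)=H^2(\bM^F,k^\times)$. The
group $\bM^F$ is a direct product of quasisimple groups of simply connected
type, and the Schur multipliers of these are $p$-groups \cite[\S6.1]{GLS}.

(iii) Let the module be $L(\lambda)$, and take weights and roots with respect
to $\bM$. Write $q=p^b$ and $\lambda=\sum_{j<b}p^j\lambda_j$, where the labels
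of $\lambda_j$ lie between $0$ and $p-1$. By the tensor product theorem each
$L(\lambda_j)$ has $p'$-dimension.

Suppose that some $\lambda_j$ has a label $p-1$. By the linkage principle
\cite[II.6]{J}, the character of $L(\lambda_j)$ is an integral combination of
Weyl characters $\chi(\mu)$, where each $\mu$ satisfies
$p\mid\langle\mu+\rho,\beta^\vee\rangle$ for some positive root $\beta$. The
factors in the denominator of Weyl's dimension formula are less than the
Coxeter numbers, and so less than $p$. Thus $p$ divides the degree of each
$\chi(\mu)$, and hence $\dim L(\lambda_j)$, a contradiction.

So the labels of $\lambda$ are at most
\[
(p-2)\frac{q-1}{p-1}=q-1-\frac{q-1}{p-1}.
\]
This equals $p-2$ if $q=p$, and is at most $q-3$ if $q\ge p^2$.
\end{proof}

We now extend Proposition \ref{whole} to cosets of $K(\bP)$. The proof shrinks
$\bP$ until it shares a Levi subgroup with its image under $x$. This procedure
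is familiar from the work of B\'edard and Lusztig; see \cite{L}.

\begin{prop}\label{coset}
Let $x\in\Aut(\bH)$ be tame and commute with $F$. Let $\bP$ be any $F$-stable
parabolic subgroup, let $K=K(\bP)$, and let $W$ be a small $kK$-module. If
$Y=\{y\in K: xy\text{ is semisimple}\}$, then $\spn{Y}{W}=\spn{K}{W}$.
\end{prop}

\begin{proof}
We use induction on $\dim\bP$, for all $x$ and $W$ at once. Put $\bP'=x(\bP)$
and $\bQ'=x(\bQ)$. The group $\bP\cap\bP'$ is connected, $F$-stable and of
maximal rank, so it contains an $F$-stable maximal torus of $\bH$. Let $\bL$
and $\bL'$ be the Levi subgroups of $\bP$ and $\bP'$ containing this torus.
Then $\bL\cap\bP'$ is a parabolic subgroup of $\bL$, with unipotent radical
$\bL\cap\bQ'$ and Levi subgroup $\bL\cap\bL'$ \cite[Proposition 2.1]{DM}.

\smallskip
Case 1. $\bL\cap\bQ'\ne1$.

The $F$-stable parabolic subgroup $\bP_1=\bQ(\bL\cap\bP')$ is properly
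contained in $\bP$. Its unipotent radical $\bQ_1$ satisfies
$\bQ_1^F=\bQ^F(\bL\cap\bQ')^F$. Let $\cC$ be the space of coefficients of $W$,
regarded as functions on $K$, with $K$ acting by $(z\cdot f)(y)=f(yz)$. It is
a quotient of a direct sum of copies of $W$, so it is small. Let $\cZ$ be the
subspace of functions that vanish on $Y$.

We claim that $\cZ$ is stable under $\bQ_1^F$. Every function in $\cC$ is
invariant under $\bQ^F$ on both sides, so it is enough to consider
$z\in(\bL\cap\bQ')^F$. Put $v=x^{-1}(z)$, an element of $\bQ^F$. For $y\in Y$
we have
\[
\inn(z)^{-1}\circ(xy)\circ\inn(z)=x\circ\inn(v^{-1}yz),
\]
so $v^{-1}yz\in Y$. If $f\in\cZ$, it follows that $f(yz)=f(v^{-1}yz)=0$. This
proves the claim.

Suppose that $\cZ\ne0$. Then the $p$-group $\bQ_1^F$ fixes some nonzero
$f\in\cZ$. Choose $y_0\in K$ with $f(y_0)\ne0$. On $K(\bP_1)$, the function
\[
y\longmapsto f(y_0y)=(y\cdot f)(y_0)
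\]
is a nonzero coefficient of $\cC^{\bQ_1^F}$, which is small by Smith's
theorem. It vanishes whenever $(xy_0)y$ is semisimple. This contradicts the
induction hypothesis for $\bP_1$ and $xy_0$. Hence $\cZ=0$, as required.

\smallskip
Case 2. $\bL\cap\bQ'=1$.

Here $\bL\le\bL'$, and so $\bL=\bL'$ by dimension. Thus $x^{-1}(\bL)$ is an
$F$-stable Levi subgroup of $\bP$. It equals $u\bL u^{-1}$ for a unique
$u\in\bQ$, and $u$ is fixed by $F$. Since $u$ acts trivially on $W$, we may
replace $x$ by $xu$ and so assume that $x(\bL)=\bL$.

The order of the Weyl group of $\bH$ is the product of its degrees, all of
which are less than $p$. So $N_{\bH}(\bL)/\bL$ is a $p'$-group. As $x$ is
tame, it follows that $x^r\in\inn(\bL)$ for some $r$ prime to $p$. In
particular, the restriction of $x$ to $\bM=[\bL,\bL]$ is tame.

Let $y\in\bM^F$, and suppose that the restriction of $xy$ to $\bM$ is
semisimple. We have $(xy)^r=\inn(l)$ for some $l\in\bL$. The unipotent part of
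$l$ lies in $\bM$ and centralizes $\bM$, so it is trivial. Therefore $xy$ is
semisimple, that is, $y\in Y$. The result now follows from Proposition
\ref{whole} applied to $\bM$. (If $\bM=1$, then $W$ is a trivial module and we
have shown that $1\in Y$.)
\end{proof}

\section{Admissible Groups}\label{sec:proofs}

We first recall the automorphisms of a simple group $S$ of Lie type in
characteristic $p$ with Coxeter number less than $p$. Write
$S=\bG^{F_0}/Z(\bG^{F_0})$, where $\bG$ is simple and simply connected,
$F_0=\gamma\varphi^a$, $\varphi$ is the standard $p$-Frobenius map, and
$\gamma$ is a graph automorphism, possibly trivial. The bound on the Coxeter
number excludes the exceptional isogenies in characteristics $2$ and $3$.
Every automorphism of $S$ is a product of an inner-diagonal automorphism, a
graph automorphism commuting with $\gamma$, and a power $\varphi^j$
\cite[Theorem 2.5.1]{GLS}. Its {\it field part} is the class of $j$ in
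$\ZZ/a\ZZ=\mathrm{Gal}(\FF_{p^a}/\FF_p)$.

\begin{prop}\label{chief}
In the setting of Section \ref{sec:normal}, suppose that $p\nmid\dim V$ and
that $A/B$ is an admissible chief factor of $G/B$. Then $\cM_B=\cM_A$.
\end{prop}

\begin{proof}
Factors of type (a) are covered by Lemma \ref{steps}, since $d(A)$ is prime
to $p$. So let $A/B=S^m$ be of type (b) or (c). We claim that there is a pair
$(\bH,F)$ as in Section \ref{sec:lie}, with $H/Z(H)\cong A/B$, such that each
$g\in G$ acts on $A/B$ through some $x\in\Aut(\bH)$ commuting with $F$.

Identify the simple factors of $A/B$ with $S$ by means of conjugation by
elements of $G$. Then $G$ acts through the wreath product of $\Aut_G(S)$ with
the symmetric group of degree $m$. So it suffices to find a pair $(\bH_1,F_1)$
for $S$ that realizes $\Aut_G(S)$, and to take its $m$th power. For type (b)
we take $\bH_1=\SL_2$, as $\Aut(S)=\PGL_2(p)$.

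For type (c), let $|\FF_G(S)|=q=p^b$. Thus $b\ge2$, and $a=bn$ for some $n$.
Put $\psi=\varphi^b$ and $\bH_1=\bG^n$, and define
\[
\kappa(g_0,\dots,g_{n-1})=(\gamma(g_{n-1}),g_0,\dots,g_{n-2}),
\qquad F_1=\kappa\psi,
\]
with $\psi$ acting in each coordinate. Then $F_1$ is the Frobenius map of an
$\FF_q$-structure, and $g\mapsto(g,\psi(g),\dots,\psi^{n-1}(g))$ identifies
$\bG^{F_0}$ with $\bH_1^{F_1}$. Under this identification $\psi$ acts as the
algebraic automorphism $\kappa^{-1}$. The graph automorphisms commuting with
$\gamma$ act coordinatewise, and the inner-diagonal automorphisms act by
conjugation by $F_1$-fixed elements of the adjoint group. All of these commute
with $F_1$. By the choice of $b$, the group that they induce on $S$ contains
$\Aut_G(S)$. This proves the claim.

Now let $g\in G$ have order $r$ modulo $A$, with $p\nmid r$, and let $x$
correspond to $g$. Then $x^r$ induces an inner automorphism of $H/Z(H)$, and
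hence of the perfect group $H$. It therefore fixes the isomorphism class of
each simple $kH$-module. Considering the fundamental weights, we see that
$x^r$ acts trivially on the Dynkin diagram. So $x$ is tame.

Let $\pi:H\to A/B$ be the quotient map. If $y\in H$ and $xy$ is semisimple,
then $((gB)\pi(y))^r$ is an element of $A/B$ which induces an automorphism of
$p'$-order. As $Z(A/B)=1$, the element $(gB)\pi(y)$ has $p'$-order. Lemma
\ref{local} and Proposition \ref{coset} now show that the hypotheses of Lemma
\ref{clifford} hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Applying Proposition \ref{chief} along a chief series of $G$, we obtain
$\cM_1=\cM_G=\End(V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
Put $\Gamma^0=\Gamma\cap G^0$, so that $\Gamma/\Gamma^0\cong G/G^0$. Apply
Proposition \ref{chief} to $\Gamma$ along a chief series of
$\Gamma/\Gamma^0$. It shows that $\End(V)$ is spanned by the cosets of
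$\Gamma^0$ of $p'$-order. By \cite[Corollary 3.2]{G1}, the semisimple elements
of such a coset are Zariski dense in it, so they have the same linear span as
the coset.
\end{proof}

\section{Induced Modules}\label{sec:induced}

Our examples adapt the wreath products of \cite[\S5]{G1} by letting the point
stabilizer act nontrivially. Let $T$ be a transitive permutation group on a
finite set $\Omega$, let $T_0$ be the stabilizer of a point $0$, and let $W$
be a simple $kT_0$-module. Choose an odd prime $\ell\ne p$, and put
\[
N=C_\ell^{\Omega},\qquad G=N\rtimes T,\qquad K_0=NT_0 .
\]
Let $N$ act on $W$ by scalars, through a faithful character of the coordinate
at $0$. Then $V=\Ind_{K_0}^GW=\bigoplus_{i\in\Omega}V_i$ is faithful and
irreducible, since the $V_i$ are the distinct weight spaces of $N$. If $T$ is
generated by $p'$-elements, then so is $G$, and so $H^1(G,k)=0$. Looking at
the block of $\End(V)$ that maps $V_0$ to $V_{t(0)}$, we obtain:

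\begin{lemma}\label{block}
If $(G,V)$ is weakly adequate, then for each $t\in T$ the elements $h\in T_0$
for which $th$ has $p'$-order span $\End(W)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{degrees}]
Assume (ii). The case $p\nmid n$ is Theorem \ref{old}. For $n=p$,
\cite[Theorem 1.7]{GHT2} shows that $G$ is weakly adequate unless it has an
abelian normal subgroup of index $p$, or $p=3$ and its projective image is
$\PSL_2(9)$. Our hypotheses exclude both exceptions.

Let $(p,n)=(2,4)$ and put $L=O_{2'}(G)$. The simple $L$-submodules of $k^4$
have odd dimension dividing $4$, so $L$ is abelian. Since $O_2(G)=1$ and $G$
is $2$-solvable, $C_G(L)=L$. So $G/L$ permutes the weight spaces of $L$
faithfully and transitively. As $G\ne L$ and $G$ has no subgroup of index $2$,
there are four weight spaces and $G/L$ is the alternating group on them. Any
weight space can be moved to any other by an element of $G/L$ of odd order.
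The corresponding coset of $L$ consists of elements of odd order, and its span
contains the matrix unit joining the two spaces. This proves (i).

For the converse, suppose that $D$ is a solvable transitive group of degree
$m\ge2$ that is generated by $p'$-elements. Let $P=[\FF_p^m,D]$, the space of
vectors with coordinate sum zero. The group $D$ acts on $\FF_p^m/[P,D]$ as a
$p$-group, and hence trivially, so $[P,D]=P$. Thus $T=P\rtimes D$ is generated
by $p'$-elements. It acts transitively on $\FF_p\times\{1,\dots,m\}$, with
$v\in P$ translating the $i$th fibre by $v_i$. An element taking $(0,1)$ to
$(1,1)$ acts as a $p$-cycle on the first fibre, so its order is divisible by
$p$. By Lemma \ref{block} with $W=k$, statement (i) fails for $n=pm$.

It remains to find $D$ for all $m\ge2$ with $(p,m)\ne(2,2)$. For odd $p$, take
a direct product of a regular cyclic $p'$-group and dihedral groups of degree
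$p$, in the product action. Let $p=2$ and $m=2^am'$ with $m'$ odd. Take
$C_{m'}$ if $a=0$, and $\AGL_1(2^a)\times C_{m'}$ if $a\ge2$. If $a=1$, then
$m'\ge3$, and we take the group of degree $2m'$ that the previous paragraph
produces from $C_{m'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Put $(r,s)=(5,3)$ if $p\ne3,5$, and $(r,s)=(13,7)$ otherwise. Let $R$ be
extraspecial of order $r^3$ and exponent $r$. As $s$ is an odd prime dividing
$r+1$, there is an automorphism of $R$ of order $s$ that centralizes $Z(R)$
and is irreducible on $R/Z(R)$. Let $D=R\rtimes C_s$ be the resulting
$p'$-group. A faithful simple $kR$-module has dimension $r$ and extends to a
$kD$-module $W$. The elements of $R\setminus Z(R)$ have trace zero on $W$.
Moreover $W$ is primitive, since a subgroup of index $r$ in $D$ would give an
invariant line in $R/Z(R)$.

Let $E$ be a finite field of characteristic $p$ containing the $rs$th roots of
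unity. Choose a nontrivial character $\chi:R\to E^\times$, and let
$P_1=\Ind_R^D\chi$. Let $\Phi$ be the set of elements of $D$ with no nonzero
fixed vector in $P_1$. An element outside $R$ permutes the $s$ summands of
$P_1$ cyclically, and its $s$th power lies in $Z(R)$, which acts trivially. So
it has a nonzero fixed vector. An element of $R$ lies in $\Phi$ exactly when
it avoids the $s$ conjugates of $\ker\chi$. Since $R/Z(R)$ has $r+1>s$ lines,
$\Phi$ is a nonempty subset of $R\setminus Z(R)$.

Put $T_0=D\times\langle c\rangle$, where $c$ has order $s$ and acts trivially
on $W$ and $P_1$. Let $P_0$ be the regular $ED$-module, with $c$ acting as a
scalar of order $s$. It is faithful for $T_0$. Let $v_1,\dots,v_d$ be an
$\FF_p$-basis of $P_1$, and set
\[
P=P_0\oplus P_1^{\,d},\qquad T=P\rtimes T_0 .
\]
Let $T$ act on $\Omega=P$ by affine maps, and form $G$ and $V$ as above. Then
$G$ is solvable. Also $O_{p'}(T)=1$, so $N=O_{p'}(G)$ and $K_0$ is the
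subgroup considered in \cite[Question 5.6]{G1}.

For $v\in P$ and $h\in T_0$, the element $vh$ has $p'$-order if and only if
$v\in(h-1)P$. If $g\in\Phi$, then $gc$ has no nonzero fixed vector in $P$, so
$(gc-1)P=P$. Hence each coset of $K_0$ contains a $p'$-element, and $T$ is
generated by $p'$-elements. Now take $v=(0,v_1,\dots,v_d)$. If
$v\in(h-1)P$, then $h-1$ is surjective on $P_1$, so
$h\in\Phi\times\langle c\rangle$ and $h$ has trace zero on $W$. Such elements
cannot span $\End(W)$, and (ii) follows from Lemma \ref{block}.

To prove (i), it is enough to show that every inducing subgroup contains a
conjugate of $K_0$. Let $V=\bigoplus Y_j$ be a decomposition permuted
transitively by $G$. A generator of one coordinate of $N$ has just two
eigenvalues on $V$. If it moved some $Y_j$, it would have $\ell\ge3$ distinct
eigenvalues. So $N$ stabilizes each $Y_j$, and therefore
$V_0=\bigoplus_j(V_0\cap Y_j)$. This decomposition is permuted by $K_0$. Since
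$W$ is primitive, $V_0$ lies in a single $Y_j$, and $K_0$ stabilizes that
$Y_j$.
\end{proof}

\end{document}
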